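\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\be}{\mathfrak b}
\newcommand{\te}{\mathfrak t}
\newcommand{\ut}{\mathfrak u}
\newcommand{\kk}{\Bbbk}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BF}{\mathbb F}
\newcommand{\CU}{\mathcal U}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\CS}{\mathcal S}
\newcommand{\ZHC}{\mathcal Z_{\mathrm{HC}}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q^\vee}
\newcommand{\treg}{\mathfrak t^*_{reg}}
\newcommand{\oW}{\overline W}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
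\newcommand{\ap}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\spe}{\mathsf{Spec}\,}
\newcommand{\GR}[2]{\mathbf{#1}_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Veldkamp's theorem in small characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
\noindent
Throughout, $\kk$ is an algebraically closed field of characteristic $p>0$, and no restriction
is imposed on $p$. Let $G$ be a simple simply connected algebraic group of rank $l$,
with maximal torus $T$, root system $\Delta$, and Weyl group $W$. Write $\g$ and $\te$ for the
Lie algebras of $G$ and $T$. The centre $\CZ$ of the enveloping algebra $\CU=\CU(\g)$ has two
evident subalgebras. One is the $p$-centre $\CZ_p$, generated by the elements $x^p-x^{[p]}$
with $x\in\g$. The other is the Harish-Chandra centre $\ZHC=\CU^G$. We say that
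{\it Veldkamp's theorem holds for\/} $G$ if $\ZHC$ has algebraically independent generators
$z_1,\dots,z_l$ such that the monomials $z_1^{a_1}\cdots z_l^{a_l}$, $0\le a_i<p$, form a basis of
$\CZ$ over $\CZ_p$. Veldkamp established this in 1972 for large $p$ \cite{veld}.
The purpose of this article is to find all the pairs $(G,p)$ for which it is true, and to
describe $\CZ$ when it is false.

Let $h_\ap\in\te$ be the element determined by the coroot $\ap^\vee$, and let
$\treg\subset\te^*$ be the complement of the hyperplanes $\ker h_\ap$, $\ap\in\Delta$.
Denote by $\oW$ the image of $W$ in $GL(\te^*)$. We prove that Veldkamp's theorem holds if and
only if $\CZ_p$ and $\ZHC$ generate $\CZ$, and that this happens if and only if $\oW$ acts freely
on $\treg$ (Theorem~\ref{thm:main}). The complete list of failures is
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c|c|c}
G & \GR{A}{n-1},\ n\ge 3 & \GR{B}{n},\ n\ge 4\text{ even} & \GR{D}{n},\ n\ge 4 &
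\GR{F}{4} & \GR{E}{6},\ \GR{E}{7} & \GR{E}{8}\\ \hline
p & p\mid n & 2 & 2 & 3 & 2,\,3 & 2,\,3,\,5
\end{array}
\end{equation}
In particular, the theorem survives in several bad characteristics. It holds for $\GR{G}{2}$ if $p=3$,
and for $\GR{C}{n}$, $\GR{B}{2m+1}$, $\GR{G}{2}$, and $\GR{F}{4}$ if $p=2$. In every characteristic, we
identify $\CZ$ with the algebra of $W$-invariants on an explicit finite cover of $\g^*$
(Theorem~\ref{thm:centre}). From this we deduce that, for most entries of \eqref{eq:table},
including all those of exceptional type, $\CZ$ is not even Cohen--Macaulay
(Theorem~\ref{thm:CM}). For four entries of small rank, and for $\GR{D}{2m+1}$ with $p=2$,
we do not decide the Cohen--Macaulay property.

The range of validity of Veldkamp's theorem has been enlarged several times.
Mirkovi\'c and Rumynin treated the very good primes \cite{mr}, and reductive groups satisfying
the standard hypotheses are covered in \cite{bg,tange}. These hypotheses exclude the bad primes.
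Kac and Weisfeiler determined $\ZHC$ with almost no condition on $p$ \cite{kw}. The algebra
$\mathfrak{sl}_n$ with $p\mid n$ was studied by Premet and Tange \cite{pt} and by Braun \cite{braun}.
Braun found that Veldkamp's description breaks down there, and that $\CZ$ is not Cohen--Macaulay
for $n>4$. We keep type $\mathbf A$ and the very good primes in the exposition, since they require no
separate treatment. For analogues concerning non-reductive Lie algebras, see \cite{topley,tik}.

\smallskip\noindent
{\sl Notation.}\nopagebreak

-- \ $B=TU$ is a Borel subgroup, $\be=\te\oplus\ut$ is its Lie algebra, and
$\g=\ut^-\oplus\te\oplus\ut$. Everything is defined and split over $\BF_p$, and
$\dot w\in G(\BF_p)$ represents $w\in W$.

-- \ $\sP$ is the weight lattice and $\sQ$ is the coroot lattice. Thus $\te^*=\sP\otimes\kk$ and
$\te=\sQ\otimes\kk$. We put $\Lambda=\sP/p\sP\subset\te^*$ and write $d\ap$ for the image of $\ap$ in $\Lambda$.
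The image of the half-sum of the positive roots is $\rho$. Each coroot belongs to a basis of $\sQ$,
so $h_\ap\ne 0$. Simple roots are numbered as in Bourbaki's tables.

-- \ $e_\ap$ ($\ap\in\Delta$) are Chevalley root vectors and $u_\ap(s)$ are the corresponding root elements
of $G$. The form $e_\ap^*\in\g^*$ equals $1$ on $e_\ap$ and vanishes on $\te$ and on the other root vectors.
We regard $\te^*$ as the annihilator of $\ut^-\oplus\ut$ in $\g^*$, and we put $\CS=\kk[\te^*]$.

-- \ For $\chi\in\te^*$, we set $\Delta(\chi)=\{\ap\in\Delta\mid \chi(h_\ap)=0\}$, and $W(\chi)$ is the subgroup
of $W$ generated by the reflections $s_\ap$ with $\ap\in\Delta(\chi)$.

\section{On the Grothendieck--Springer map for the coadjoint representation}
\label{sect1}

\noindent
For small $p$, the $G$-modules $\g$ and $\g^*$ need not be isomorphic, and $W$ need not act faithfully
on $\te^*$. We therefore supply proofs of the geometric facts that are used later.
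Consider
\[
  \tX=G\times^B\ut^\perp,\qquad \mu:\tX\to\g^*,\ \ [g,\chi]\mapsto g\chi,\qquad
  \nu:\tX\to\te^*,\ \ [g,\chi]\mapsto\chi|_\te .
\]
The variety $\tX$ is smooth and irreducible, of dimension $\dim\g$. The morphism $\mu$ is projective,
and the fibres of $\nu$ are irreducible of dimension $\dim\g-l$.

\begin{lm}\label{lm:reg}
{\sf (i)} If $\chi\in\treg$, then $U$ acts simply transitively on $\chi+\be^\perp$.

{\sf (ii)} The map $(gT,\chi)\mapsto[g,\chi]$ is an isomorphism of $G/T\times\treg$ onto $\nu^{-1}(\treg)$.

{\sf (iii)} The restriction of $\mu$ to this open set is \'etale. Its fibres are the orbits of the free action
$w(gT,\chi)=(g\dot w^{-1}T,w\chi)$ of $W$.
\end{lm}
\begin{proof}
For $\chi\in\treg$, the form $e_\ap{\cdot}\chi$ is a nonzero multiple of $e^*_{-\ap}$. Hence the map
$(gT,\chi)\mapsto g\chi$ is \'etale, and $T$ is the identity component of the stabiliser $G_\chi$.
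The finite group $U_\chi$ is normalised by $T$, so it is centralised by $T$ and is trivial. The orbit $U\chi$
is closed because $U$ is unipotent. It lies in $\chi+\be^\perp$ and has the same dimension. This gives (i).
By (i), the map in (ii) is bijective. Its differential is injective, so it is an isomorphism.
Finally, if $g\chi\in\treg$, then $g$ normalises $T$. This gives (iii).
\end{proof}

It follows that $G{\cdot}\treg$ is open in $\g^*$ and that $\kk(\tX)$ is a Galois extension of $\kk(\g^*)$
with group $W$. Let
\[
   \tX\stackrel{\tau}{\longrightarrow} X=\spe\kk[\tX]\longrightarrow\g^*
\]
be the Stein factorisation of $\mu$. Then $\tau$ is proper and birational, with connected fibres, and $X$ is
the normalisation of $\g^*$ in $\kk(\tX)$. Consequently $W$ acts on $X$, this action commutes with that of $G$,
and $X/W=\g^*$. Moreover, $\nu=\bar\nu\circ\tau$ for a $W$-equivariant morphism $\bar\nu:X\to\te^*$.

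By Lemma~\ref{lm:reg}(i), a $B$-invariant function on $\ut^\perp$ depends only on $\chi|_\te$. Hence
$\kk[X]^G=\CS$. Taking $W$-invariants, we recover the fact, due to \cite{kw}, that restriction to $\te^*$
is an isomorphism $\kk[\g^*]^G\simeq\CS^W$. We identify these two algebras and write
$\pi:\g^*\to\te^*/W$ for the quotient morphism.

\begin{prop}\label{prop:stab}
The stabiliser in $W$ of a point $x\in X$ equals $W(\chi)$, where $\chi=\bar\nu(x)$.
\end{prop}
\begin{proof}
1) \ Suppose that $\chi(h_\ap)=0$. To prove that $s_\ap x=x$, we may conjugate by $W$ and assume that $\ap$
is simple. Let $P\supset B$ be the corresponding minimal parabolic subgroup, and let $\ut_P$ be the Lie algebra
of its unipotent radical. Then $\mu$ factors through a proper morphism
$q:\tX\to\tX_P=G\times^P\ut_P^\perp$. The fibre of $q$ through $[g,\xi]$ is the zero set of a quadratic
form on $P/B\simeq\mathbb P^1$. In an affine coordinate $s$, this form is
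\[
    \xi\bigl(\Ad(u_{-\ap}(s))e_\ap\bigr)=-s\,\xi(h_\ap)-s^2\xi(e_{-\ap}).
\]
So a general fibre has two points, and these are interchanged by $s_\ap$. Therefore $q$ is onto,
$\kk(\tX_P)=\kk(\tX)^{s_\ap}$, and $\kk[\tX_P]=\kk[X]^{s_\ap}$. It follows that
$\tau^{-1}\{x,s_\ap x\}=q^{-1}(C)$, where $C$ is a fibre of $\tX_P\to\spe\kk[\tX_P]$, hence is connected.
On $q^{-1}(C)$ we have $\xi(h_\ap)=0$, so each fibre of $q$ over $C$ is a point or a line. Thus $q^{-1}(C)$ is
connected, and $s_\ap x=x$.

2) \ Conversely, let $wx=x$. A suitable cocharacter of $T$ contracts $\be^\perp$ to zero, so the closure of
$Gx$ contains $\tau[1,\chi]$. Hence $w$ fixes $\tau[1,\chi]$. The equality
$w{\cdot}\tau[1,\chi]=\tau[\dot w^{-1},w\chi]$ holds on $\treg$, and therefore on $\te^*$. This means that
$B$ and $\dot w^{-1}B$ lie in the same connected component of the $T$-variety
\[
    \mu^{-1}(\chi)=\{gB\in G/B\mid \chi(\Ad(g)\ut)=0\}.
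\]

Any two $T$-fixed points of a closed connected $T$-stable subset $K\subset G/B$ are joined by a chain of
$T$-stable curves in $K$. Indeed, two irreducible components that meet have a common fixed point, so we may
assume that $K$ is irreducible. Every fixed point has an open neighbourhood in $G/B$ that is contracted to it
by a cocharacter. Hence the closure of a general $T$-orbit in $K$ contains $K^T$, and for a projective toric
variety the claim is standard.

A $T$-stable curve in $G/B$ is the closure of a set $\{u_\ap(s)\dot vB\mid s\in\kk\}$ with $v\in W$ and
$e_{-\ap}\in\Ad(\dot v)\ut$. It joins $\dot vB$ to $\dot s_\ap\dot vB$. If it lies in $\mu^{-1}(\chi)$, then
$s\chi(h_\ap)=\chi(\Ad(u_\ap(s))e_{-\ap})=0$ for all $s$, that is, $\ap\in\Delta(\chi)$. Therefore $w\in W(\chi)$.
\end{proof}

\begin{lm}\label{lm:smooth}
Every fibre of $\bar\nu$ has dimension $\dim\g-l$ and contains a smooth point of $X$.
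\end{lm}
\begin{proof}
The fibre $\bar\nu^{-1}(\chi)$ has dimension at least $\dim\g-l$. Its full preimage in $\tX$ is the irreducible
variety $\nu^{-1}(\chi)$, of dimension $\dim\g-l$. Hence the two dimensions agree, and $\tau^{-1}(x)$ is finite
for general $x\in\bar\nu^{-1}(\chi)$. By Zariski's main theorem, $\tau$ is an isomorphism over a neighbourhood
of such a point.
\end{proof}

\section{The centre as an algebra of $W$-invariants}
\label{sect2}

\noindent
We now compute $\CZ$ in terms of $X$. Two general facts are needed. First, $\CZ$ is an integrally closed
domain, finite over $\CZ_p$ \cite{zas}. Second, an algebra that is finite over a commutative local ring, and
whose closed fibre is separable, is itself separable; its centre then maps onto the centre of the closed fibre
\cite[Ch.\,II]{di}.

Let $F:G\to G$ be the Frobenius morphism. There is an isomorphism of $\kk$-algebras
\[
   \theta:\kk[\g^*]\to\CZ_p,\qquad \theta(x)=x^p-x^{[p]}\quad (x\in\g(\BF_p)).
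\]
As $\g$ acts trivially on $\CZ$, there is a rational action $\ast$ of $G$ on $\CZ$ such that
$\Ad(g)z=F(g)\ast z$. The map $\theta$ is equivariant for this action. For $\chi\in\g^*$, let $\CU_\chi$ be the
quotient of $\CU$ by the ideal generated by all $\theta(f)-f(\chi)$. These are the reduced enveloping
algebras, labelled up to a Frobenius twist, and $\dim\CU_\chi=p^{\dim\g}$.

Define $\wp:\te^*\to\te^*$ by $\wp(\lambda)(h)=\lambda(h)^p-\lambda(h)$ for $h\in\te(\BF_p)$. This is a
$W$-equivariant \'etale isogeny with kernel $\Lambda$. The variety
\[
    E=\{(\chi,\lambda)\in\ut^\perp\times\te^*\mid \chi|_\te=\wp(\lambda)\}
\]
is an affine space, and $B$ acts on it through the first factor. For $(\chi,\lambda)\in E$, we have the
baby Verma module $M(\chi,\lambda)=\CU_\chi\otimes_{\CU(\be)}\kk_{\lambda-\rho}$, of dimension $p^{\dim\ut}$.
Set $M(\lambda)=M(\wp(\lambda),\lambda)$. The next assertion is classical for large $p$, cf.~\cite{rud}.

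\begin{lm}\label{lm:verma}
Let $\chi\in\treg$. The $p^l$ modules $M(\lambda)$ with $\wp(\lambda)=\chi$ are simple and pairwise
non-isomorphic, and $\CZ$ acts on them by $p^l$ distinct characters. The twist of $M(\lambda)$ by $\dot w$
is isomorphic to $M(w\lambda)$.
\end{lm}
\begin{proof}
We claim that, for every $w\in W$, the module $M(\lambda)$ has a generator of weight $\lambda-w\rho$ that is
killed by $\Ad(\dot w)\ut$. This is clear for $w=1$. Let $v$ be such a generator for $w$, and let $\beta$ be the
image under $w$ of a simple root. Since $e_{-\beta}^p$ acts as zero, the vector $v'=e_{-\beta}^{p-1}v$ is killed by
$\Ad(\dot s_\beta\dot w)\ut$. Its weight is $\lambda-w\rho+d\beta=\lambda-s_\beta w\rho$. Furthermore,
\[
   e_\beta^{p-1}v'=(p-1)!\prod_{j=0}^{p-2}\bigl((\lambda-w\rho)(h_\beta)-j\bigr)\,v\ne 0,
\]
because $\chi(h_\beta)\ne0$ means that $\lambda(h_\beta)\notin\BF_p$. So $v'$ is a generator, and the claim follows by
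induction on the length of $w$. Applied to $w^{-1}$, it gives the last assertion.

The module $M(\lambda)$ is free of rank one over the restricted enveloping algebra of $\ut^-$, which is a local
Frobenius algebra. Hence the vectors killed by $\ut^-$ form a line, and this line lies in every nonzero submodule.
By the claim for the longest element of $W$, it generates $M(\lambda)$ and has weight $\lambda+\rho$. Thus
the modules are simple and pairwise non-isomorphic. Counting dimensions, we see that $\CU_\chi$ is a product of
$p^l$ matrix algebras. Therefore $\CZ$ maps onto the centre of $\CU_\chi$.
\end{proof}

Put
\[
   Y=\{(x,\lambda)\in X\times\te^*\mid \bar\nu(x)=\wp(\lambda)\},
\]
and let $W$ act on $Y$ diagonally. The projection $Y\to X$ is finite and \'etale, of degree $p^l$. By flat base change,
$\kk[Y]=\kk[\tY]$, where $\tY=G\times^BE$. In particular, $Y$ is irreducible. The variety $\tY$ is the one that
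appears in the localisation theory of Bezrukavnikov, Mirkovi\'c, and Rumynin \cite{bmr}.

\begin{thm}\label{thm:centre}
For every $p$, there is an isomorphism $\Gamma:\CZ\to\kk[Y]^W$. It takes $\CZ_p$ onto $\kk[\g^*]$, and it takes
$\ZHC$ onto the algebra $\CS^W$ of invariant functions of $\lambda$. The element of $\ZHC$ corresponding to
$f\in\CS^W$ acts on $M(\lambda)$ by the scalar $f(\lambda)$.
\end{thm}
\begin{proof}
1) \ The twist of $M(\chi,\lambda)$ by $b\in B$ is $M(F(b)\chi,\lambda)$. By Lemmas~\ref{lm:reg}(i) and~\ref{lm:verma},
$M(\chi,\lambda)$ is therefore simple whenever $\chi|_\te\in\treg$. The modules $M(\chi,\lambda)$ are the
specialisations of $\CU/\CU\ut$, which is free over $\kk[E]$. A basis is formed by the PBW monomials for $\ut^-$
with exponents less than $p$. Expand the image of $z\in\CZ$ in this basis. By Schur's lemma, all coefficients other than
that of $1$ vanish on a dense subset of $E$, so they are zero. Thus $z$ acts on each $M(\chi,\lambda)$ by a scalar
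$\gamma(z)(\chi,\lambda)$, and $\gamma:\CZ\to\kk[E]$ is a homomorphism of algebras. It is $B$-equivariant for the
action $\ast$. Hence
\[
    \Gamma(z)[g,\chi,\lambda]=\gamma(g^{-1}\ast z)(\chi,\lambda)
\]
defines a $G$-equivariant homomorphism $\Gamma:\CZ\to\kk[\tY]=\kk[Y]$, and $\Gamma\circ\theta$ is the natural
inclusion of $\kk[\g^*]$.

2) \ On the open subset $G/T\times\wp^{-1}(\treg)$ of $\tY$, the group $W$ acts by
$w(gT,\lambda)=(g\dot w^{-1}T,w\lambda)$. So the last assertion of Lemma~\ref{lm:verma} shows that
$\Gamma(\CZ)\subset\kk[Y]^W$. The kernel of $\Gamma$ meets $\CZ_p$ trivially, and $\CZ$ is a domain that is finite
over $\CZ_p$. Hence $\Gamma$ is injective.

3) \ The domain $\kk[Y]$ is finite of rank $p^l|W|$ over $\kk[\g^*]$, and $W$ acts on it faithfully. So $\kk[Y]^W$ has rank
$p^l$. By Lemma~\ref{lm:verma}, the fibres of $\spe\CZ$ over the open set $G{\cdot}\treg$ have at least $p^l$ points.
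Therefore $\Gamma(\CZ)$ and $\kk[Y]^W$ have the same field of fractions. As $\CZ$ is integrally closed, they coincide.

4) \ Since $\CS$ is free over $\wp^*\CS$ and $\kk[X]^G=\CS$, the algebra $\kk[Y]^G$ consists of the functions of $\lambda$.
Hence $\Gamma$ takes $\ZHC=\CZ^G$ onto $\CS^W$. The last assertion holds by the construction of $\Gamma$.
\end{proof}

\begin{cor}\label{cor:necessary}
If $\CZ_p$ and $\ZHC$ generate $\CZ$, then $\oW$ acts freely on $\treg$.
\end{cor}
\begin{proof}
Suppose that $1\ne w\in\oW$ fixes $\chi\in\treg$. Then $w$ permutes $\wp^{-1}(\chi)$. This set is a coset of $\Lambda$,
and $\Lambda$ spans $\te^*$, so $w\lambda\ne\lambda$ for some $\lambda\in\wp^{-1}(\chi)$. Each element of $\CZ_p$ or $\ZHC$
acts by the same scalar on $M(\lambda)$ and $M(w\lambda)$. By Lemma~\ref{lm:verma}, some element of $\CZ$ does not.
\end{proof}

\begin{rmk}
Every element of $\g^*$ is conjugate to some $\chi\in\ut^\perp$, since $\mu$ is onto. Put $\chi_0=\chi|_\te$.
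Theorem~\ref{thm:centre} and Proposition~\ref{prop:stab} identify the fibre of $\spe\CZ$ over $\chi$ with the set of
$W(\chi_0)$-orbits in $\wp^{-1}(\chi_0)$. The algebra $\ZHC$ separates only the orbits of the full stabiliser of $\chi_0$ in $W$.
\end{rmk}

\section{Differentials of basic invariants and Veldkamp's theorem}
\label{sect3}

\noindent
Our next aim is the converse of Corollary~\ref{cor:necessary}, together with the list \eqref{eq:table}.

\subsection{}
The positive results rest on a normality argument that is familiar from the good characteristic case,
cf.~\cite{mr,bg}.

\begin{lm}\label{lm:criterion}
Suppose that $\CS^W$ is a polynomial algebra and that the set of critical points of $\pi$ contains no divisor.
Then Veldkamp's theorem holds for $G$, and $\CZ$ is a complete intersection.
\end{lm}
\begin{proof}
Choose free homogeneous generators $f_1,\dots,f_l$ of $\CS^W$ that are defined over $\BF_p$. The component of highest
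degree of $\wp^*f_i$ is $f_i^p$. Hence the monomials $f_1^{a_1}\cdots f_l^{a_l}$, $0\le a_i<p$, form a basis of $\CS^W$
over $\wp^*\CS^W$. Let $\spe A$ be the fibre product of $\pi$ and of the map $\te^*/W\to\te^*/W$ induced by $\wp$.
Then the same monomials form a basis of $A$ over $\kk[\g^*]$, and $\spe A$ is cut out in $\g^*\times\te^*/W$ by $l$ equations.
The projection $\spe A\to\te^*/W$ is a base change of $\pi$, so it is smooth in codimension one.
By Serre's criterion, $A$ is normal.

Theorem~\ref{thm:centre} provides a homomorphism $A\to\CZ$ with image $\CZ_p\ZHC$. If $\chi\in\treg$ has trivial stabiliser
in $\oW$, then $\CS^W$ separates the $p^l$ points of $\wp^{-1}(\chi)$. The conjugates of such $\chi$ fill an open subset of
$\g^*$, so $\CZ_p\ZHC$ has rank $p^l$ over $\CZ_p$. Thus $A\to\CZ$ is injective, finite, and birational.
Since $A$ is normal, it is an isomorphism.
\end{proof}

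The critical set of $\pi$ is $G$-stable, and $G$ is connected and has no non-trivial characters. Consequently,
\begin{equation}\label{eq:divisor}
\text{a divisor of critical points has the form $\{f=0\}$, with $f\in\kk[\g^*]^G$ non-constant.}
\end{equation}

\begin{prop}\label{prop:odd}
If $p$ is odd and $(G,p)$ is not in \eqref{eq:table}, then the hypotheses of Lemma~\ref{lm:criterion} are satisfied.
\end{prop}
\begin{proof}
The odd primes in \eqref{eq:table} are exactly the odd torsion primes of the lattice $\sQ$ with the root system $\Delta^\vee$.
For any other odd $p$, Demazure's theorem \cite{dem} provides homogeneous elements $f_1,\dots,f_l$ in the symmetric algebra
of $\sQ\otimes\BZ_{(p)}$ that freely generate the $W$-invariants both over $\BQ$ and over $\kk$. Over $\BQ$, their Jacobian
is a multiple of the product of the positive coroots. It stays nonzero over $\kk$, because $\te^*\to\te^*/W$ is separable.
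So the Jacobian over $\kk$ is a nonzero multiple of $\delta=\prod_{\ap>0}h_\ap$.

Let $f$ be as in \eqref{eq:divisor}, and irreducible. Then $f|_{\te^*}$ divides $\delta$. In particular, $f$ is homogeneous and
$f|_{\te^*}$ is divisible by some $h_\ap$. Being $s_\ap$-invariant, it is divisible by $h_\ap^2$. Hence $h_\ap$ and $h_\beta$ are
proportional for some $\beta\ne\pm\ap$. The coroots lying in the plane spanned by $\ap^\vee$ and $\beta^\vee$ generate a direct
summand of $\sQ$, and $\BZ\ap^\vee+\BZ\beta^\vee$ has index $1$, $2$, or $3$ in it. This index must be divisible by $p$.
The value $3$ occurs only in type $\GR{G}{2}$. So it remains to consider $\GR{G}{2}$ with $p=3$.

Here we use an identity going back to Kostant \cite{ko}. Put $\omega_\chi(x,y)=\chi([x,y])$, and let
$\omega_\chi^{(6)}\in\wedge^{12}\g^*\simeq\wedge^2\g$ be the sixth divided power. Its coordinates are the pfaffians of order $12$.
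The $G$-equivariant maps $\chi\mapsto\omega_\chi^{(6)}$ and $\chi\mapsto(df_1\wedge df_2)_\chi$ both restrict on $\te^*$ to
$\delta$ times a nonzero element of $\wedge^2\te$. As $G{\cdot}\te^*$ is dense, they are proportional. Thus $\pi$ is smooth
wherever $\omega_\chi$ has rank $12$.

Let $\ap$ and $\beta$ be the short and the long simple root, and take $\chi=e^*_{-\ap}+e^*_{-\beta}$. Then $f(\chi)=0$, since
$0\in\overline{T\chi}$. The form $\omega_\chi$ pairs the subspace of height $j$ in $\g$ with that of height $-1-j$.
The forms $d\ap$ and $d\beta$ are linearly independent, and
\begin{align*}
 [e_\beta,e_{-\ap-\beta}]&=\pm e_{-\ap}, & [e_{\ap+\beta},e_{-2\ap-\beta}]&=\pm2e_{-\ap},\\
 [e_{2\ap+\beta},e_{-3\ap-\beta}]&=\pm e_{-\ap}, & [e_{3\ap+\beta},e_{-3\ap-2\beta}]&=\pm e_{-\beta}.
\end{align*}
Hence $\omega_\chi$ embeds $\ut^-$ into $\be^*$, and its rank is $12$. This contradicts \eqref{eq:divisor}.
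\end{proof}

\subsection{}
For $p=2$, many roots can have the same $h_\ap$, and the degrees of the basic invariants can differ from those in
characteristic zero. We use a local computation instead. By a {\it pseudo-reflection\/} we mean an element
of $\oW$ whose fixed space in $\te^*$ is a hyperplane.

\begin{lm}\label{lm:two}
Let $p=2$. Suppose that $\CS^W$ is a polynomial algebra and that
\begin{equation}\label{eq:R}
\text{every pseudo-reflection is a product of reflections $s_\beta$ having a common $h_\beta$.}
\end{equation}
Then the set of critical points of $\pi$ contains no divisor.
\end{lm}
\begin{proof}
Let $f$ be as in \eqref{eq:divisor}, and let $\lambda_0$ be a general point of an irreducible component $H$ of
$\{f=0\}\cap\te^*$. It suffices to find a non-critical point in $\pi^{-1}(\pi(\lambda_0))$. The stabiliser $D$ of $\lambda_0$ in
$\oW$ fixes $H$ pointwise. If $D$ is trivial, then $\pi|_{\te^*}$ is \'etale at $\lambda_0$, and we are done.

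Otherwise, \eqref{eq:R} shows that $H=\ker h$ for some $h\in\te(\BF_2)$, and that $D$ is generated by the maps
$s_\beta:\lambda\mapsto\lambda+\lambda(h)\,d\beta$ with $h_\beta=h$. For these roots, $d\beta(h)=2=0$. Among them, choose
$\beta_1,\dots,\beta_r$ such that the $d\beta_i$ form a basis of the span of all these $d\beta$. Let
$y_1,\dots,y_r,v_1,\dots,v_{l-r}$ be a basis of $\te(\BF_2)$ with $d\beta_i(y_j)=\delta_{ij}$ and $d\beta_i(v_j)=0$.
Then $h$ is a linear combination of the $v_j$, and
\[
    \CS^D=\kk[v_1,\dots,v_{l-r},\,y_1^2+y_1h,\dots,y_r^2+y_rh].
\]
Write $\pi|_{\te^*}=\Phi(v_j,\,y_i^2+y_ih)$. The morphism $\Phi:\te^*/D\to\te^*/W$ is \'etale at the image of $\lambda_0$.

For any root $\beta$ and any $\lambda\in\te^*$, evaluation on $\te$ and on the root vectors gives
\[
   (\lambda+s\,d\beta+e^*_{-\beta})\circ\Ad(u_{-\beta}(s))=\lambda+e^*_{-\beta}+\bigl(s^2+s\lambda(h_\beta)\bigr)e^*_\beta .
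\]
The $T$-orbit of $\lambda+s\,d\beta+e^*_{-\beta}$ has $\lambda+s\,d\beta$ in its closure. Therefore
\begin{equation}\label{eq:one-root}
   \pi(\lambda+e^*_{-\beta}+c\,e^*_\beta)=\pi(\lambda+s\,d\beta)\quad\text{if}\quad c=s^2+s\lambda(h_\beta).
\end{equation}
Now set $\chi(\lambda,c)=\lambda+\sum_{i=1}^r(e^*_{-\beta_i}+c_ie^*_{\beta_i})$. The roots $\beta_i$ are linearly independent over $\BQ$.
Hence, on the span of $\te^*$ and the $e^*_{\pm\beta_i}$, every $T$-invariant function is a polynomial in $\lambda$ and the products
$e_{\beta_i}e_{-\beta_i}$. So the summands with $c_i=0$ may be dropped when computing $\pi(\chi(\lambda,c))$. By \eqref{eq:one-root},
\[
    \pi(\chi(\lambda,c))=\Phi(v_j,\,y_i^2+y_ih+c_i)
\]
whenever at most one $c_i$ is nonzero. The two sides thus have the same value and the same differential at $(\lambda_0,0)$.
The differential of the right-hand side is onto, and $\chi(\lambda_0,0)$ is the required point.
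\end{proof}

The following two observations on characteristic $2$ will be used more than once.

\textbullet\ \ Let $a$ and $b$ be vectors of minimal length in $\sQ$, that is, short coroots. (In the simply laced case,
all coroots count as short.) If $a\equiv b\pmod{2\sQ}$, then $(a\pm b)/2\in\sQ$ and their squared lengths add up to $|a|^2$. Hence
\begin{equation}\label{eq:short}
    a\equiv b\pmod{2\sQ}\quad\Longrightarrow\quad a=\pm b .
\end{equation}
In types $\mathbf E$ and $\GR{F}{4}$, the short coroots form an irreducible root system of rank $l$. So in these types, only $\pm1$ can lie in
the kernel of $W\to\oW$.

\textbullet\ \ In types $\GR{B}{n}$ and $\GR{D}{n}$, the lattice $\sP$ is generated by $\eps_1,\dots,\eps_n$ and
$\varpi=\frac12\sum\eps_i$. An element of $\te^*$ is thus $\lambda=z\varpi+\sum x_i\eps_i$, where $(x_1,\dots,x_n)$ is taken modulo
$\kk(1,\dots,1)$. The group $S_n$ permutes the $x_i$, the $i$-th sign change replaces $x_i$ by $x_i+z$, and
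\begin{equation}\label{eq:BD}
  \lambda(h_{\eps_i-\eps_j})=x_i+x_j,\qquad \lambda(h_{\eps_i+\eps_j})=x_i+x_j+z,\qquad
  \lambda(h_{\eps_i})=z\ \ (\text{for }\GR{B}{n}).
\end{equation}

\begin{prop}\label{prop:two}
If $p=2$ and $(G,p)$ is not in \eqref{eq:table}, then the hypotheses of Lemma~\ref{lm:criterion} are satisfied.
\end{prop}
\begin{proof}
We verify the assumptions of Lemma~\ref{lm:two}.

1) \ For $\GR{C}{n}$, $n\ge1$, the group $\oW=S_n$ acts on $\kk^n$ by permutations. For $\GR{A}{n-1}$ with $n$ odd, it acts on
$\kk^n/\kk(1,\dots,1)$, which is a direct summand of $\kk^n$ with trivial complement. In both cases, the invariants are freely generated by
elementary symmetric functions, and the pseudo-reflections are the transpositions.

2) \ Consider $\GR{B}{n}$ with $n\ge3$ odd. The invariants of the sign changes are freely generated by $z$ and the $y_i+y_n$, $i<n$,
where $y_i=x_i^2+zx_i$. The group $S_n$ permutes the $y_i$, so $\CS^W$ is polynomial by 1). On the hyperplane $z=0$,
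a pseudo-reflection $w$ acts trivially or as a transposition $(ij)$. In the first case, $w$ is a product of reflections $s_{\eps_i}$,
and these have a common $h_{\eps_i}$. In the second case, the image of $w-1$ is spanned by $\eps_i+\eps_j$. Then $(w-1)\varpi$ is $0$ or
$\eps_i+\eps_j$, and $w$ acts as $s_{\eps_i-\eps_j}$ or $s_{\eps_i+\eps_j}$.

3) \ For $\GR{G}{2}$, we have $\oW=GL_2(\BF_2)$. The algebra $\CS^W$ is freely generated by the Dickson invariants, of degrees $2$ and $3$.
The pseudo-reflections are the three involutions, and each is the image of some $s_\ap$.

4) \ For $\GR{F}{4}$, the long coroots span a plane $V\subset\te(\BF_2)$. Its stabiliser in $GL_4(\BF_2)$ has order $576=|W|/2$, so it equals $\oW$.
The map $N(y)=\prod_{v\in V}(y+v)$ is additive on $\te(\BF_2)$. Take the two Dickson invariants in a basis of $V$, and the two Dickson
invariants in $N(y_1),N(y_2)$, where $y_1,y_2$ is a basis modulo $V$. They form a homogeneous system of parameters, of degrees $2,3,8,12$.
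The product of the degrees is $|\oW|$, so they freely generate $\CS^W$ \cite[Theorem\,3.7.5]{dk}.

A pseudo-reflection acts on $\te$ by $y\mapsto y+\phi(y)h$, where $h\in\te(\BF_2)$, $\phi\in\Lambda$, and $\phi(h)=0$. If $h\notin V$, then
$\phi(V)=0$, so there is only one such map. It is some $s_\ap$, since by \eqref{eq:short} the short coroots yield all twelve vectors outside $V$.
If $h\in V$, then up to conjugacy $h=h_{\eps_1}=\dots=h_{\eps_4}$. The roots $\eps_1,\dots,\eps_4$ generate a sublattice of index $2$ in $\sP$.
Hence the $d\eps_i$ span the whole annihilator of $h$ in $\Lambda$, and \eqref{eq:R} holds.
\end{proof}

\subsection{}
We turn to the pairs in \eqref{eq:table}. The link between torsion and stabilisers that are not generated by reflections is due to
Steinberg \cite{st}. We need an explicit form of it, which also serves in Section~\ref{sect4}.

\begin{lm}\label{lm:Psi}
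Let $(G,p)$ be in \eqref{eq:table}, and suppose that $G$ is not of type $\GR{D}{n}$ with $n$ odd. Then $\Delta$ has a subsystem $\Psi$ of type
$k\GR{A}{p-1}$, with simple roots $\beta_{1j},\dots,\beta_{p-1,j}$ in the $j$-th component, such that
\begin{itemize}
\item[\sf (a)] if $h_\ap$ lies in the span $\te_\Psi$ of the $h_\beta$, $\beta\in\Psi$, then $\ap\in\Psi$;
\item[\sf (b)] some $\varrho\in\Lambda$ takes the value $1$ on every $h_{\beta_{ij}}$;
\item[\sf (c)] up to a scalar, the vectors $\eta_j=\sum_i i\,d\beta_{ij}\in\Lambda$, $1\le j\le k$, satisfy exactly one linear relation, and all its
coefficients are nonzero.
\end{itemize}
One can take $k=n/p$ in the classical types. In the exceptional types, $k(p-1)\ge4$.
\end{lm}
\begin{proof}
1) \ For $\GR{A}{n-1}$, $\GR{B}{n}$, and $\GR{D}{n}$, divide $\{1,\dots,n\}$ into consecutive blocks of size $p$. Let $\Psi$ consist of the roots
$\eps_a-\eps_b$ with $a$ and $b$ in the same block. Then (a) is clear in type $\mathbf A$, and it follows from \eqref{eq:BD} in the other two types.
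Property (b) holds with $\varrho=\rho$. The vector $\eta_j$ is the sum of the $\eps_a$ over the $j$-th block, and the only relation among the
$\eps_a$ in $\Lambda$ is $\sum_a\eps_a=0$. This gives (c).

2) \ For $\GR{E}{6}$ and $p=3$, let $\Psi$ be spanned by $\ap_1,\ap_3,\ap_5,\ap_6$, and let $\varrho=\rho$. If the coefficients of $\ap_2$ and $\ap_4$ in
a root are divisible by $3$, then both vanish. This gives (a). The root lattice has index $3$ in $\sP$, and the only relation among the $d\ap_i$ is
$d\ap_1+2d\ap_3+d\ap_5+2d\ap_6=0$. This gives (c).

3) \ In the remaining cases, let $\Delta'\subset\Delta$ be the subsystem of the following type that is spanned by simple roots:
\[
\begin{array}{c|c|c|c|c}
(G,p) & (\GR{E}{6},2),\ (\GR{E}{7},2),\ (\GR{E}{8},2) & (\GR{F}{4},3) & (\GR{E}{7},3),\ (\GR{E}{8},3) & (\GR{E}{8},5)\\ \hline
\Delta' & \GR{D}{4} & \GR{F}{4} & \GR{E}{6} & \GR{E}{8}\\
\Psi & 4\GR{A}{1} & 2\GR{A}{2} & 3\GR{A}{2} & 2\GR{A}{4}
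\end{array}
\]
The extended Dynkin diagram of $(\Delta')^\vee$ has one vertex with mark $p$, and the other marks are prime to $p$. Deleting this vertex, we obtain
a base of a subsystem $\Psi^\vee$ of the indicated type. It consists of the coroots of $\Delta'$ whose coefficient at the deleted vertex is divisible
by $p$. The marks give the only linear relation among the $h_{\beta_{ij}}$, and $\te_\Psi$ is spanned by the images of the undeleted simple coroots of $\Delta'$.

This proves (a) for $\ap\in\Delta'$. A root outside $\Delta'$ has a coefficient prime to $p$ at some simple root outside $\Delta'$. Indeed, the coefficients
of $\ap_1$ and $\ap_6$ in $\GR{E}{6}$, of $\ap_7$ in $\GR{E}{7}$, and of $\ap_8$ in $\GR{E}{8}$ lie in $\{0,\pm1\}$. The only exception, up to sign, is the highest
root of $\GR{E}{8}$, whose coefficients at $\ap_7$ and $\ap_8$ are $3$ and $2$. So (a) holds in general.

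Modulo $p$, the kernel of the Cartan matrix of $\GR{A}{p-1}$ is spanned by $(1,2,\dots,p-1)$. Hence the relation among the $h_{\beta_{ij}}$ has the form
$\sum_jb_j\sum_i i\,h_{\beta_{ij}}=0$, with all $b_j\ne0$. The sum of its coefficients is zero: for $p$ odd because $p$ divides $p(p-1)/2$, and for $p=2$
because $k=4$. This gives (b).

Finally, the $W$-invariant scalar product yields a linear map $\te\to\te^*$ taking $h_\beta$ to a nonzero multiple of $d\beta$, with a factor that depends only
on the length of $\beta$. It is bijective, except for $(\GR{E}{7},2)$. In that case, the kernel is spanned by $h_{\ap_2}+h_{\ap_5}+h_{\ap_7}\notin\te_\Psi$.
So the map is always injective on $\te_\Psi$, and (c) follows.
\end{proof}

\begin{lm}\label{lm:lambda}
For $\Psi$ as above, there is $\lambda\in\treg$ such that $\Delta(\wp(\lambda))=\Psi$ and the stabiliser of $\lambda$ in
$W(\wp(\lambda))\simeq(S_p)^k$ has order $p$. A generator $w$ of this stabiliser is a $p$-cycle in each factor, and it acts non-trivially on $\te^*$.
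\end{lm}
\begin{proof}
Put $\lambda=\varrho+\zeta$, where $\zeta$ is a general element of the annihilator of $\te_\Psi$. This annihilator is defined over $\BF_p$, and
$\wp(\lambda)=\wp(\zeta)$. So (a) shows that $\Delta(\wp(\lambda))=\Psi$ and that $\lambda(h_\ap)\ne0$ for $\ap\notin\Psi$. For $\beta\in\Psi$, the value
$\lambda(h_\beta)$ is the height of $\beta$ in $\Psi$, which is prime to $p$. Thus $\lambda\in\treg$.

An element of $(S_p)^k$ that fixes $\lambda$ preserves heights modulo $p$. Its $j$-th component is therefore a power of the $p$-cycle
$c_j=s_{\beta_{1j}}\cdots s_{\beta_{p-1,j}}$. We have
\[
     c_j\lambda=\lambda-\sum_i(p-i)\,d\beta_{ij}=\lambda+\eta_j ,
\]
and $\eta_j$ is fixed by $(S_p)^k$. So $\prod_jc_j^{a_j}$ fixes $\lambda$ if and only if $\sum_ja_j\eta_j=0$, and (c) gives the description of the stabiliser.

For $p$ odd, reduction modulo $p$ is injective on finite subgroups of $GL(\sP)$. Let $p=2$. In the classical types, $w\eps_1=\eps_2$ differs from
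$\eps_1$ in $\te^*$, as $n\ge4$. In type $\mathbf E$, we have $w\ne\pm1$, and the remark following \eqref{eq:short} applies.
\end{proof}

\begin{thm}\label{thm:main}
For a simple simply connected group $G$ in characteristic $p>0$, the following are equivalent:
\begin{itemize}
\item[\sf (i)] Veldkamp's theorem holds for $G$;
\item[\sf (ii)] $\CZ$ is generated by $\CZ_p$ and $\ZHC$;
\item[\sf (iii)] $\oW$ acts freely on $\treg$;
\item[\sf (iv)] the pair $(G,p)$ is not in \eqref{eq:table}.
\end{itemize}
When they hold, $\CZ$ is a complete intersection.
\end{thm}
\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) is Corollary~\ref{cor:necessary}. Lemma~\ref{lm:lambda} gives
(iii)$\Rightarrow$(iv), except for $\GR{D}{n}$ with $n$ odd and $p=2$. In that case, the product of two sign changes is non-trivial on $\te^*$ and fixes the
hyperplane $z=0$, which meets $\treg$ by \eqref{eq:BD}. The implication (iv)$\Rightarrow$(i) and the last assertion follow from
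Lemma~\ref{lm:criterion} and Propositions~\ref{prop:odd} and~\ref{prop:two}.
\end{proof}

\section{Failure of the Cohen--Macaulay property}
\label{sect4}

\noindent
For the pairs in \eqref{eq:table}, one might hope that $\CZ$ is still free over $\CZ_p$, with a basis that does not lie in $\ZHC$. We show that this is
usually false. The reason is that $\spe\CZ=Y/W$ has wild quotient singularities. The following fact is known, see \cite{fog,kem}. We include the short
argument, which is the one used for linear actions in \cite{kem}.

\begin{lm}\label{lm:wild}
Let $w$ be an automorphism of order $p$ of an irreducible affine variety $V$, fixing a smooth point $y$. If the fixed point set of $w$ has codimension
at least $3$, then $V/\langle w\rangle$ is not Cohen--Macaulay at the image of $y$.
\end{lm}
\begin{proof}
Let $R$ be the local ring of $y$. The operator $1+w+\dots+w^{p-1}=(w-1)^{p-1}$ maps $R$ onto a proper ideal of $R^w$. This ideal has no zeros
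at the free orbits, so its height is at least $3$. Choose elements $a_i=(w-1)b_i$ in it, $i=1,2,3$, that form part of a system of parameters of $R^w$.
The elements $u_{ij}=a_ib_j-a_jb_i$ are invariant, and $a_1u_{23}-a_2u_{13}+a_3u_{12}=0$.

If $R^w$ is Cohen--Macaulay, then $u_{12}=a_1c_2-a_2c_1$ with $c_1,c_2\in R^w$. That is, $a_1(b_2-c_2)=a_2(b_1-c_1)$. As $a_1,a_2$ is a regular sequence
in $R$, we get $b_1-c_1=a_1f$ for some $f\in R$. Applying $w-1$ gives $wf-f=1$. This is impossible, since $wf-f$ vanishes at $y$.
\end{proof}

\begin{lm}\label{lm:codim}
Let $w$ be as in Lemma~\ref{lm:lambda}, and suppose that $k(p-1)\ge3$. If $w\in W(\chi)$, then the $h_\ap$ with $\ap\in\Delta(\chi)$ span a space of dimension
at least $3$.
\end{lm}
\begin{proof}
The fixed space of $w$ in $\sP\otimes\BQ$ has codimension $k(p-1)$. Assume that the $h_\ap$ in question lie in a plane of $\te(\BF_p)$.

Let $p$ be odd. As $G$ is not of type $\GR{G}{2}$, the $h_\ap$ with $\ap>0$ are pairwise non-proportional (see the proof of Proposition~\ref{prop:odd}).
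So $\Delta(\chi)$ has at most $p+1$ positive roots. If $p\ge5$, a root system whose Weyl group has order divisible by $p$ has at least
$p(p-1)/2>p+1$ positive roots. If $p=3$, then $w$ must be a $3$-cycle in a single component of type $\GR{A}{2}$, whence $k=1$.
In both cases we have a contradiction.

Let $p=2$. Then $G$ is simply laced or of type $\GR{B}{n}$. With the short coroots normalised to have squared length $2$, the lattice $\sQ$ is even.
By \eqref{eq:short}, $\Delta(\chi)^\vee$ contains at most three pairs of short coroots. If there are three, say $\pm a,\pm b,\pm c$, then
$a+b\equiv c\pmod{2\sQ}$. Comparing squared lengths modulo $4$, we find that $(a,b)=\pm1$. Then $a\mp b$ is a short coroot, so it equals $\pm c$.
Thus the short coroots in $\Delta(\chi)^\vee$ form a root system of rank at most $2$. In the simply laced case, this contradicts $k\ge3$. In type $\GR{B}{n}$,
the other reflections are sign changes, so the image of $W(\chi)$ in $S_n$ is generated by at most two transpositions. It cannot contain a product of
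$k\ge3$ disjoint transpositions.
\end{proof}

\begin{thm}\label{thm:CM}
The centre $\CZ$ is not Cohen--Macaulay, and hence is not free over $\CZ_p$, in the following cases:
\begin{itemize}
\item $\GR{A}{n-1}$ with $p\mid n$ and $n\ge5$;
\item $\GR{B}{n}$ and $\GR{D}{n}$ with $p=2$ and $n\ge6$ even;
\item $\GR{F}{4}$ with $p=3$;\quad $\GR{E}{6}$ and $\GR{E}{7}$ with $p=2,3$;\quad $\GR{E}{8}$ with $p=2,3,5$.
\end{itemize}
\end{thm}
\begin{proof}
In all these cases, $k(p-1)\ge3$. Take $\lambda$ and $w$ from Lemma~\ref{lm:lambda}. By Lemma~\ref{lm:smooth}, there is a smooth point $x\in X$ with
$\bar\nu(x)=\wp(\lambda)$. Then $y=(x,\lambda)$ is a smooth point of $Y$, and its stabiliser in $W$ is $\langle w\rangle$ by Proposition~\ref{prop:stab}.
Consequently, $Y/\langle w\rangle\to Y/W=\spe\CZ$ is \'etale at the image of $y$.

By Proposition~\ref{prop:stab} and Lemma~\ref{lm:codim}, $\bar\nu$ maps the fixed points of $w$ in $X$ into a finite union of subspaces of codimension at least $3$.
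The fibres of $\bar\nu$ have dimension $\dim\g-l$, and $Y$ is finite over $X$. So the fixed points of $w$ in $Y$ have codimension at least $3$, and
Lemma~\ref{lm:wild} applies.
\end{proof}

\begin{rmk}
The first case of Theorem~\ref{thm:CM} is due to Braun \cite{braun}. The entries of \eqref{eq:table} not covered by the theorem are $\GR{A}{2}$ with $p=3$, and
$\GR{A}{3}$, $\GR{B}{4}$, $\GR{D}{4}$, $\GR{D}{2m+1}$ with $p=2$. For them, the element of $W$ used in the proof of Theorem~\ref{thm:main} is a product of two reflections.
Its fixed points in $X$ therefore have codimension at most $2$, and our argument says nothing about the Cohen--Macaulay property.
\end{rmk}

\end{document}
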